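\documentclass{amsart}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathbf m}
\newcommand{\dn}{\partial_\nu}

\title[Coupled waves with different speeds]{Stability and optimality results for multidimensional coupled waves with different speeds and one boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine how fast one boundary damping stabilizes two coupled wave equations with different speeds in dimension $n$. In higher dimension, polynomial decay was known for equal speeds, and for special speed ratios on cubes. In the first part, we prove strong stability on every smooth domain for all but countably many speeds. Under the geometric control condition, we then show that for almost every speed the energy of smooth solutions is $O(t^{-d})$ for every $d<1/(n+\kappa)$, where $\kappa=1$ for a coupling by velocities and $\kappa=2$ for a coupling by displacements. We also bound the Hausdorff dimension of the set of speeds for which a given rate fails. The proof uses a mean square estimate for the angles between normal derivatives of eigenfunctions, and needs no separation of the eigenvalues. In the second part, we show that the exponent and the dimension bound are both attained, on plane annuli and on Riemannian shells of every dimension $n\ge2$.\\[0.1in]
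\noindent Keywords. Coupled wave equations, Indirect boundary damping, Different speeds, Strong stability, Polynomial stability, Metric Diophantine approximation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent This work deals with the pair of wave equations
\begin{equation}\label{sys}
\begin{array}{ll}
u_{tt}-\Delta u+\alpha y+\beta y_t=0,&\text{in }\Omega\times\R_+,\\[1mm]
y_{tt}-a\Delta y+\alpha u-\beta u_t=0,&\text{in }\Omega\times\R_+ .
\end{array}
\end{equation}
Here $\Omega$ is a smooth bounded connected domain of $\R^n$ or, more generally, the interior of a smooth compact connected Riemannian manifold with boundary, of dimension $n\geq1$. The constant $a>0$ is the square of the ratio of the speeds, and $(\alpha,\beta)\in\R^2\setminus\{(0,0)\}$. The boundary $\Gamma$ is the disjoint union of two closed sets $\Gamma_0$ and $\Gamma_1\neq\emptyset$. Only the first equation is damped:
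\begin{equation}\label{bc}
u=0\ \text{ on }\Gamma_0,\qquad y=0\ \text{ on }\Gamma,\qquad \dn u+\sigma u+u_t=0\ \text{ on }\Gamma_1,
\end{equation}
where $\nu$ is the outer unit normal, $\sigma\ge0$, and $\sigma>0$ if $\Gamma_0=\emptyset$. The initial conditions are
\begin{equation}\label{ic}
(u,y,u_t,y_t)|_{t=0}=(u_0,y_0,u_1,y_1).
\end{equation}
We ask whether the energy decays polynomially when $a\ne1$ and $n\geq2$, and at which rate.

\medskip
Damping one equation through its coupling with another is an idea of Russell \cite{Rus}. Alabau-Boussouira \cite{Al1,Al2} initiated the study of \eqref{sys}--\eqref{ic} with $\beta=0$. She obtained polynomial decay for $a=1$ under a multiplier condition. She also treated different speeds, but only on cubes and for special values of $a$ given by squares of integers. Liu and Rao \cite{LR} proved the rate $t^{-1}$ for $a=1$ in any dimension. For different speeds they worked on an interval, and found that the rate depends on the arithmetic nature of $\sqrt a$.

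For the coupling by velocities, with a fractional damping of order $\theta\in(0,1)$, Akil, Ghader and Wehbe \cite{AGW} obtained the rate $t^{-2/(5-\theta)}$ on an interval, for several classes of speeds $a\neq1$. Akil and Wehbe \cite{AW} studied the same model for $n\geq2$. Their results, strong stability included, assume $a=1$, a small coupling and a multiplier condition. More recently, Rao and Zhang \cite{RZ} proved polynomial decay for any number of equations under a Kalman condition, all equations having the same principal part. When the damping acts inside the domain, different speeds can be handled in any dimension; see Kassem, Mortada, Toufayli and Wehbe \cite{KMTW}. For a boundary damping and $a\ne1$, we know of no polynomial decay result on a general domain of dimension $n\ge2$.

The one-dimensional proofs follow a common scheme, which we also start from (see \cite{LR,AGW}, \cite{RS} for strings, and \cite{ACGW} for the Timoshenko beam). At a fixed frequency the system has two wave numbers. The damping is weak when both are close to Dirichlet frequencies, and Diophantine approximation limits how close they can be. On an interval the Dirichlet frequencies form an arithmetic progression. On a general domain they are not explicit, they have no known separation, and about $R^{2n}$ pairs of them lie below $R$.

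\medskip
In the first part of this paper, we weight each pair by the squared scalar product of the corresponding normal derivatives. The total weight is only $O(R^{n+1})$, and this replaces the arithmetic information. Set
\[
\kappa=1\ \text{ if }\beta\neq0,\qquad \kappa=2\ \text{ if }\beta=0 .
\]
Consider the speeds $a$ for which the energy is positive definite; this is every $a>0$ if $\alpha=0$. Under the geometric control condition, we show (Theorem \ref{poly}) that for almost every such $a$ the energy of smooth solutions is
\[
O(t^{-d})\qquad\text{for every}\quad d<\frac1{n+\kappa}.
\]
More precisely, the speeds for which the rate $t^{-d}$ fails form a set of Hausdorff dimension at most
\begin{equation}\label{dim}
\mathcal D(d)=\frac{(n+1)d}{1-(\kappa-1)d}<1 .
\end{equation}
So the system is polynomially stable outside a set of speeds of dimension zero. Strong stability holds outside a countable set, with no geometric condition (Theorem \ref{strong}).

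In the second part, we prove that $1/(n+\kappa)$ and $\mathcal D(d)$ cannot be improved (Theorem \ref{opt}). Unlike the rate for equal speeds, the best general rate for different speeds therefore depends on the dimension. The examples are plane annuli for $n=2$ and Riemannian shells for $n\geq3$. We do not know whether Euclidean examples exist for $n\ge3$, and we do not decide the endpoint $d=1/(n+\kappa)$.

\medskip
The text is arranged as follows. Section \ref{S2} concerns general domains: subsection \ref{S21} sets up the semigroup, subsection \ref{S22} gives strong stability, and subsection \ref{S23} gives the polynomial rate. Section \ref{S3} concerns optimality. We define the resonant speeds of a shell in subsection \ref{S31}, study their distribution in subsection \ref{S32}, and bound the resolvent from below in subsection \ref{S33}.

\section{Stability of the coupled system with one boundary damping}\label{S2}
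\noindent We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$, and add a subscript for $L^2(\Gamma)$ or $L^2(\Gamma_1)$. The tangential gradient is $\nabla_\Gamma$. We fix an orthonormal basis $(\varphi_j)$ of real Dirichlet eigenfunctions, with $-\Delta\varphi_j=\mu_j^2\varphi_j$ and $0<\mu_1\le\mu_2\le\cdots$. By Weyl's law,
\begin{equation}\label{weyl}
\#\{j:\mu_j\le R\}\le CR^n .
\end{equation}
The notation $X\asymp Y$ means $cY\le X\le CY$ with positive constants $c$ and $C$.

\subsection{Energy space and well-posedness}\label{S21}
Let $\mathcal V=H^1_{\Gamma_0}(\Omega)\times H^1_0(\Omega)$, where the subscript $\Gamma_0$ means vanishing on $\Gamma_0$. For $U=(u,y)$, set
\[
LU=(-\Delta u+\alpha y,\,-a\Delta y+\alpha u),\qquad GU=(\beta y,-\beta u).
\]
Let $\mathfrak a$ be the Hermitian form on $\mathcal V$ with
\[
\mathfrak a(U,U)=\|\nabla u\|^2+\sigma\|u\|_{\Gamma_1}^2+a\|\nabla y\|^2+2\alpha\operatorname{Re}\langle u,y\rangle .
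\]
Let $\lambda_*>0$ be the minimum of $\|\nabla u\|^2+\sigma\|u\|^2_{\Gamma_1}$ over $u\in H^1_{\Gamma_0}(\Omega)$ with $\|u\|=1$. We always assume
\[
a>a_0:=\frac{\alpha^2}{\lambda_*\mu_1^2},
\]
so that $\mathfrak a$ is coercive. The energy space is $\HH=\mathcal V\times L^2(\Omega)^2$, with $\|(U,V)\|_\HH^2=\mathfrak a(U,U)+\|V\|^2$. Writing $V=(V_1,V_2)$, we define
\[
\A(U,V)=(V,-LU-GV),
\]
\[
D(\A)=\big\{(U,V)\in(\mathcal V\cap H^2(\Omega)^2)\times\mathcal V:\ \dn u+\sigma u+V_1=0\text{ on }\Gamma_1\big\}.
\]
System \eqref{sys}--\eqref{ic} reads $Z_t=\A Z$, $Z(0)=Z_0$, and its energy is $E(t)=\frac12\|Z(t)\|^2_\HH$.

\begin{prop}\label{wp}
The operator $\A$ has a compact inverse and generates a $C_0$-semigroup of contractions on $\HH$.
\end{prop}
\begin{proof}
For $Z=(U,V)\in D(\A)$ and $W=(W_1,W_2)\in\mathcal V$, Green's formula gives
\begin{equation}\label{green}
\langle LU,W\rangle=\mathfrak a(U,W)+\langle V_1,W_1\rangle_{\Gamma_1}.
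\end{equation}
Since $G$ is skew-adjoint, we obtain
\begin{equation}\label{diss}
\operatorname{Re}\langle\A Z,Z\rangle_\HH=-\|V_1\|_{\Gamma_1}^2 .
\end{equation}
The equation $\A Z=(F^1,F^2)$ means that $V=F^1$ and
\[
\mathfrak a(U,W)=-\langle F^2+GF^1,W\rangle-\langle F^1_1,W_1\rangle_{\Gamma_1}\qquad\text{for all }W\in\mathcal V .
\]
The Lax--Milgram theorem gives a unique $U$. As $\Gamma_0$ and $\Gamma_1$ are disjoint and closed, elliptic regularity gives $U\in H^2(\Omega)^2$. Hence $\A^{-1}$ exists and is compact, and the Lumer--Phillips theorem applies.
\end{proof}

\subsection{Strong stability}\label{S22}
The result of this subsection needs no geometric assumption.

\begin{thm}\label{strong}
There is a countable set $\mathcal N$ such that, for $a\in(a_0,\infty)\setminus\mathcal N$, the spectrum of $\A$ does not meet $i\R$ and $E(t)\to0$ for every $Z_0\in\HH$.
\end{thm}
\begin{proof}
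The spectrum consists of nonzero eigenvalues. Let $(U,i\omega U)$ be an eigenvector for $i\omega$, with $\omega\in\R\setminus\{0\}$, and set
\[
\gamma=\alpha+i\beta\omega\neq0 .
\]
By \eqref{diss} and the boundary condition, $u=\dn u=0$ on $\Gamma_1$. Thus $u,y\in H^2\cap H^1_0(\Omega)$. Their projections on the Dirichlet eigenspace of eigenvalue $\lambda$ satisfy
\[
(\lambda-\omega^2)u_\lambda+\gamma y_\lambda=0,\qquad (a\lambda-\omega^2)y_\lambda+\bar\gamma u_\lambda=0 .
\]
They vanish unless $\lambda$ is a root of
\begin{equation}\label{disp}
(\lambda-\omega^2)(a\lambda-\omega^2)=\alpha^2+\beta^2\omega^2 .
\end{equation}

\noindent\textbf{Case 1.} At most one Dirichlet eigenvalue solves \eqref{disp}. Then $u$ lies in a single eigenspace and has zero Cauchy data on $\Gamma_1$. Unique continuation gives $u=0$, and then $\gamma y=0$. This is a contradiction.

\noindent\textbf{Case 2.} Two distinct Dirichlet eigenvalues $\lambda,\lambda'$ solve \eqref{disp}. With $\Sigma=\lambda+\lambda'$, we have $a\Sigma=(1+a)\omega^2$ and $a\lambda\lambda'=\omega^4-\beta^2\omega^2-\alpha^2$. Eliminating $\omega^2$ yields
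\[
a(1+a)^2\lambda\lambda'=a^2\Sigma^2-\beta^2a(1+a)\Sigma-\alpha^2(1+a)^2 .
\]
This is an equation of degree three in $a$.

Let $\mathcal N$ be the set of roots of these countably many equations. For $a\notin\mathcal N$ there is no spectrum on $i\R$. By the theorem of Arendt and Batty \cite{AB}, a bounded semigroup whose generator has this property is strongly stable.
\end{proof}

\subsection{Polynomial stability}\label{S23}
We now assume that the scalar wave equation is observable from $\Gamma_1$. That is, there are $T,c>0$ such that every finite energy solution of $\phi_{tt}=\Delta\phi$, $\phi|_\Gamma=0$, satisfies
\begin{equation}\tag{GC}\label{GC}
\int_0^T\|\dn\phi(t)\|_{\Gamma_1}^2\,dt\ \ge\ c\big(\|\nabla\phi(0)\|^2+\|\phi_t(0)\|^2\big).
\end{equation}
In $\R^n$, this holds if $(x-x_0)\cdot\nu\le0$ on $\Gamma_0$ for some point $x_0$ \cite{Lions}. In particular it holds on every smooth bounded domain when $\Gamma_1=\Gamma$. It also holds under the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}: the geodesics have no contact of infinite order with $\Gamma$, and every generalized ray meets $\Gamma_1$ at a non-diffractive point within a fixed time.

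\begin{defi}
For $d>0$, the system \emph{decays at rate $t^{-d}$} if there is $C>0$ such that
\[
E(t)\le C\,t^{-d}\,\|Z_0\|_{D(\A)}^2\qquad\text{for all }t\ge1,\ Z_0\in D(\A).
\]
We denote by $\E(d)$ the set of $a>a_0$ for which it does not.
\end{defi}

We use the following criterion, stated for our semigroup.

\begin{thm}[Borichev--Tomilov \cite{BT}, Batty--Duyckaerts \cite{BD}]\label{BT}
The system decays at rate $t^{-d}$ if and only if the spectrum of $\A$ does not meet $i\R$ and $\|(i\omega-\A)^{-1}\|=O(|\omega|^{2/d})$ as $|\omega|\to\infty$.
\end{thm}

The main theorem of this section is the following.

\begin{thm}\label{poly}
Assume \eqref{GC}. For $0<d<1/(n+\kappa)$, the Hausdorff dimension of $\E(d)$ is at most the number $\mathcal D(d)$ of \eqref{dim}. In particular:
\begin{enumerate}
\item for almost every $a>a_0$, the system decays at rate $t^{-d}$ for every $d<1/(n+\kappa)$;
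\item for $a>a_0$ outside a set of Hausdorff dimension zero, it decays at some polynomial rate.
\end{enumerate}
\end{thm}

The proof is split into four lemmas, which involve the spectral windows
\[
H(k,\delta)=\operatorname{span}\{\varphi_j:|\mu_j-k|\le\delta\}.
\]
The use of such windows in observability and stability is taken from \cite{RTTT,CPSST}. Estimates \eqref{up} and \eqref{low} below are known (see \cite{BH,RTTT}), and we include their short proofs.

We first recall Rellich's inequality. Let $X$ be a smooth vector field equal to $\nu$ on $\Gamma$. For $w\in H^2(\Omega)$ and $k\geq1$, integration by parts gives
\[
2\operatorname{Re}\langle(\Delta+k^2)w,Xw\rangle=\|\dn w\|_\Gamma^2-\|\nabla_\Gamma w\|_\Gamma^2+k^2\|w\|_\Gamma^2+O\big(\|\nabla w\|^2+k^2\|w\|^2\big).
\]
Therefore
\begin{equation}\label{rellich}
\|\dn w\|_\Gamma\le C\big(\|\nabla_\Gamma w\|_\Gamma+\|\nabla w\|+k\|w\|+\|(\Delta+k^2)w\|\big).
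\end{equation}

\begin{lem}\label{L1}
For $k\geq1$, $\psi\in H(k,1)$ and $g\in L^2(\Gamma)$,
\begin{equation}\label{up}
\|\dn\psi\|_\Gamma+k^{-1}\|\nabla_\Gamma\dn\psi\|_\Gamma\le Ck\|\psi\|,\qquad
\sum_{|\mu_j-k|\le1}|\langle g,\dn\varphi_j\rangle_\Gamma|^2\le Ck^2\|g\|_\Gamma^2 .
\end{equation}
If \eqref{GC} holds, there are $c_0>0$ and $\delta_0\in(0,1]$ such that
\begin{equation}\label{low}
\|\dn\psi\|_{\Gamma_1}\ge c_0\|\nabla\psi\|\qquad\text{for }k\ge2,\ \psi\in H(k,\delta_0).
\end{equation}
\end{lem}
\begin{proof}
We have $\|\nabla\psi\|+\|(\Delta+k^2)\psi\|\le Ck\|\psi\|$, so \eqref{rellich} gives $\|\dn\psi\|_\Gamma\le Ck\|\psi\|$. The second inequality in \eqref{up} is the dual of this one.

Let $Y$ be a smooth vector field tangent to $\Gamma$. Then $Y\psi=0$ on $\Gamma$, and
\[
(\Delta+k^2)Y\psi=Y(\Delta+k^2)\psi+[\Delta,Y]\psi .
\]
Since $(\Delta+k^2)\psi\in H(k,1)$ and $\|\psi\|_{H^2}\le Ck^2\|\psi\|$, inequality \eqref{rellich} gives $\|\dn Y\psi\|_\Gamma\le Ck^2\|\psi\|$. On $\Gamma$ we have $|\dn Y\psi-Y\dn\psi|\le C|\dn\psi|$. Finitely many fields $Y$ span the tangent spaces of $\Gamma$, so \eqref{up} follows.

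Finally let $\psi\in H(k,\delta_0)$ and $\phi(t)=e^{it\sqrt{-\Delta}}\psi$. Applying \eqref{up} to $e^{-ikt}\phi(t)-\psi$ gives
\[
\|\dn\phi(t)\|_{\Gamma_1}\le\|\dn\psi\|_{\Gamma_1}+CT\delta_0\|\nabla\psi\|\qquad(0\le t\le T).
\]
For $\delta_0$ small, \eqref{GC} then implies \eqref{low}.
\end{proof}

The next lemma shows that an approximate Dirichlet eigenfunction is described by its projection on a window. The dissipation controls the boundary values only in $L^2(\Gamma)$, so the normal derivative of the remainder is estimated in a weak norm.

\begin{lem}\label{L2}
Let $k\ge2$, $0<\delta\le1$ and $w\in H^2(\Omega)$. Write $w=\psi+z$, where $\psi$ is the orthogonal projection of $w$ on $H(k,\delta)$, and set $M=\|(\Delta+k^2)w\|+k\|w\|_\Gamma$. Then, for every $b\in C^\infty(\Gamma_1)$,
\[
k\|z\|\le\frac{CM}{\delta},\qquad
|\langle\dn z,b\rangle_{\Gamma_1}|\le\frac{CM}{\delta}\big(\|b\|_{\Gamma_1}+k^{-1}\|\nabla_\Gamma b\|_{\Gamma_1}\big).
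\]
\end{lem}
\begin{proof}
\textbf{Step 1.} Let $f=-(\Delta+k^2)w$. Green's formula gives
\begin{equation}\label{coef}
(\mu_j^2-k^2)\langle w,\varphi_j\rangle=\langle f,\varphi_j\rangle-\langle w,\dn\varphi_j\rangle_\Gamma .
\end{equation}
Group the $\mu_j$ with $|\mu_j-k|>\delta$ into the intervals $[m,m+1)$, $m\ge0$. On such an interval,
\[
|\mu_j^2-k^2|\ge(m+k)\max(\delta,|m-k|-1).
\]
By \eqref{up},
\[
\|z\|^2\le\frac{C\|f\|^2}{k^2\delta^2}+C\|w\|_\Gamma^2\sum_{m\ge0}\max(\delta,|m-k|-1)^{-2}\le\frac{CM^2}{k^2\delta^2}.
\]
Summing the squares of \eqref{coef} over $|\mu_j-k|\le\delta$ gives $\|(\Delta+k^2)\psi\|\le CM$. Hence
\begin{equation}\label{zz}
\|(\Delta+k^2)z\|+k\|z\|_\Gamma\le CM .
\end{equation}

\noindent\textbf{Step 2.} Extend $b$ by zero on $\Gamma_0$, and let $\zeta$ solve $(\Delta+k^2+ik)\zeta=0$ with $\zeta|_\Gamma=b$. The real and imaginary parts of the identity
\[
\langle\dn\zeta,b\rangle_\Gamma=\|\nabla\zeta\|^2-(k^2+ik)\|\zeta\|^2
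\]
give $\|\nabla\zeta\|^2+k^2\|\zeta\|^2\le Ck\|\dn\zeta\|_\Gamma\|b\|_\Gamma$. Combining this with \eqref{rellich}, we get
\begin{equation}\label{zeta}
k\|\zeta\|+\|\dn\zeta\|_\Gamma\le C\big(k\|b\|_\Gamma+\|\nabla_\Gamma b\|_\Gamma\big).
\end{equation}
By Green's formula,
\[
\langle\dn z,b\rangle_{\Gamma_1}=\langle z,\dn\zeta\rangle_\Gamma+\langle(\Delta+k^2)z,\zeta\rangle+\langle z,ik\zeta\rangle .
\]
The second estimate now follows from \eqref{zz}, \eqref{zeta} and the bound on $\|z\|$.
\end{proof}

We next separate the two wave numbers. Let $a$ range in a compact interval $I\subset(0,\infty)\setminus\{1\}$, and let $\omega>0$ be large. Divide \eqref{disp} by $\omega^4$ and apply the implicit function theorem. The roots are $k_1^2$ and $k_2^2$, where
\begin{equation}\label{kk}
k_i=\omega\,g_i(\omega^{-2},a),\qquad g_1(0,a)=1,\qquad g_2(0,a)=a^{-1/2},
\end{equation}
and the $g_i$ are smooth and real. With $\gamma=\alpha+i\beta\omega$, put
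\[
e_1=(1,q),\qquad e_2=(p,1),\qquad q=\frac{-\bar\gamma}{ak_1^2-\omega^2},\qquad p=\frac{-\gamma}{k_2^2-\omega^2}.
\]
Then
\begin{equation}\label{pq}
|p|\asymp|q|\asymp\omega^{-\kappa},\qquad pq\in\R .
\end{equation}
For a scalar function $w$, the operator $\mathcal P_\omega=L+i\omega G-\omega^2$ satisfies
\begin{equation}\label{diag}
\mathcal P_\omega(w\,e_i)=-\big((\Delta+k_i^2)w\big)\,\operatorname{diag}(1,a)\,e_i .
\end{equation}

The following lemma is the central point. It says that, for most speeds, the boundary traces of the two branches cannot cancel each other.

\begin{lem}\label{L3}
Assume \eqref{GC} and let $\tau>n$. For $R$ large and $\delta=R^{-\tau}$, there is a set $B_R\subset I$, covered by $CR^{n+1}$ intervals of length $CR^{-\tau-1}$, with the following property. If $a\in I\setminus B_R$, $\omega\in[R,2R]$ and $\psi_i\in H(k_i,\delta)$ for $i=1,2$, then
\begin{equation}\label{angle}
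|\langle\dn\psi_1,\dn\psi_2\rangle_{\Gamma_1}|\le\tfrac12\|\dn\psi_1\|_{\Gamma_1}\|\dn\psi_2\|_{\Gamma_1}.
\end{equation}
\end{lem}
\begin{proof}
\textbf{Step 1. Each pair resonates on a short interval.} Let $I_{ij}$ be the set of $a\in I$ for which some $\omega\in[R,2R]$ satisfies $|k_1-\mu_i|\le\delta$ and $|k_2-\mu_j|\le\delta$. It is empty unless $\mu_i,\mu_j\le C_1R$. By \eqref{kk},
\[
\partial_\omega k_1=1+O(R^{-2}),\qquad\partial_ak_1=O(R^{-1}),
\]
\[
\partial_\omega\frac{k_1}{k_2}=O(R^{-3}),\qquad \partial_a\frac{k_1}{k_2}=\frac1{2\sqrt a}+O(R^{-2}).
\]
If $(\omega,a)$ and $(\omega',a')$ both satisfy the two conditions, it follows that
\[
|\omega-\omega'|\le C\big(\delta+R^{-1}|a-a'|\big),\qquad |a-a'|\le C\big(R^{-1}\delta+R^{-3}|\omega-\omega'|\big).
\]
Hence $I_{ij}$ has diameter at most $C_2\delta/R$.

\noindent\textbf{Step 2. The total weight.} Set $b_j=\mu_j^{-1}\dn\varphi_j|_{\Gamma_1}$. By \eqref{up}, we have $\|b_j\|_{\Gamma_1}\le C$ and
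\[
\sum_{\mu_j\in[m,m+1)}|\langle b_i,b_j\rangle_{\Gamma_1}|^2\le C\qquad\text{for all }i\text{ and }m\geq0 .
\]
We sum over $m\le C_1R$, and then over $i$ using \eqref{weyl}:
\begin{equation}\label{weight}
\sum_{\mu_i,\mu_j\le C_1R}|\langle b_i,b_j\rangle_{\Gamma_1}|^2\le CR^{n+1}.
\end{equation}

\noindent\textbf{Step 3. Conclusion.} Cut $\R$ into consecutive intervals $Q$ of length $C_2\delta/R$. Give each of them the weight
\[
\varpi(Q)=\sum_{(i,j):\ I_{ij}\cap Q\neq\emptyset}|\langle b_i,b_j\rangle_{\Gamma_1}|^2 .
\]
Each $I_{ij}$ meets at most three intervals. By \eqref{weight}, at most $CR^{n+1}$ intervals have $\varpi(Q)>c_0^4/4$. Let $B_R$ be the part of $I$ that they cover.

Let $a\in Q\cap I\setminus B_R$. All pairs $(i,j)$ arising from the expansions of $\psi_1$ and $\psi_2$ satisfy $a\in I_{ij}$. The Cauchy--Schwarz inequality gives
\[
|\langle\dn\psi_1,\dn\psi_2\rangle_{\Gamma_1}|\le\varpi(Q)^{1/2}\|\nabla\psi_1\|\|\nabla\psi_2\|\le\tfrac12c_0^2\|\nabla\psi_1\|\|\nabla\psi_2\| .
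\]
Together with \eqref{low}, this is \eqref{angle}.
\end{proof}

\begin{lem}\label{L4}
In the setting of Lemma \ref{L3}, let $a\in I\setminus B_R$ with $a>a_0$, and let $\omega\in[R,2R]$. Then
\[
\|Z\|_\HH\le C\omega^{2(\tau+\kappa)}\|(i\omega-\A)Z\|_\HH\qquad\text{for all }Z\in D(\A),
\]
where $C$ does not depend on $R$ or $\omega$.
\end{lem}
\begin{proof}
Let $Z=(U,V)$ and $F=(F^1,F^2)=(i\omega-\A)Z$. Set
\[
\Lambda=\omega\|F\|_\HH+\|F\|_\HH^{1/2}\|Z\|_\HH^{1/2}.
\]
We have $V=i\omega U-F^1$ and $\mathcal P_\omega U=F^2+(i\omega+G)F^1$. By \eqref{diss}, $\|V_1\|_{\Gamma_1}\le\Lambda$. The trace theorem and the boundary condition then give
\begin{equation}\label{data}
\|\mathcal P_\omega U\|+\omega\|u\|_{\Gamma_1}+\|\dn u\|_{\Gamma_1}\le C\Lambda .
\end{equation}
Write $U=w_1e_1+w_2e_2$. By \eqref{pq}, this change of basis is close to the identity. Since $y=0$ on $\Gamma$ and $u=0$ on $\Gamma_0$, it follows from \eqref{diag} and \eqref{data} that
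\[
\|(\Delta+k_i^2)w_i\|+k_i\|w_i\|_\Gamma\le C\Lambda\qquad(i=1,2).
\]
Decompose $w_i=\psi_i+z_i$ as in Lemma \ref{L2}, with $k=k_i$, and put
\[
b=(\dn\psi_1+p\,\dn\psi_2)|_{\Gamma_1},\qquad N=\omega\big(\|\psi_1\|+|p|\,\|\psi_2\|\big).
\]
Inequalities \eqref{angle} and \eqref{low} give $\|b\|_{\Gamma_1}\ge cN$. Inequality \eqref{up} gives $\|b\|_{\Gamma_1}+\omega^{-1}\|\nabla_\Gamma b\|_{\Gamma_1}\le CN$. As $u=w_1+pw_2$, Lemma \ref{L2} and \eqref{data} yield
\[
c^2N^2\le\langle b,b\rangle_{\Gamma_1}=\langle\dn u-\dn z_1-p\,\dn z_2,\,b\rangle_{\Gamma_1}\le C\delta^{-1}\Lambda N .
\]
So $N\le C\Lambda/\delta$. Using \eqref{pq} and the bound on $z_i$ from Lemma \ref{L2}, we obtain
\[
\omega\|U\|\le C\omega^{\kappa+\tau}\Lambda .
\]
Taking $W=U$ in \eqref{green} and using \eqref{data} gives $\mathfrak a(U,U)\le C(\omega^2\|U\|^2+\Lambda^2)$. Also $\|V\|\le\omega\|U\|+C\Lambda$. Therefore $\|Z\|_\HH\le C\omega^{\kappa+\tau}\Lambda$, and Young's inequality gives
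\[
\|Z\|_\HH\le C\big(\omega^{\kappa+\tau+1}+\omega^{2(\kappa+\tau)}\big)\|F\|_\HH .
\]
Since $\kappa+\tau\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Set $\tau=1/d-\kappa>n$, so that $\mathcal D(d)=(n+1)/(\tau+1)$. Fix a compact interval $I\subset(a_0,\infty)\setminus\{1\}$, and let $B=\limsup_{j\to\infty}B_{2^j}$. For $\vartheta>\mathcal D(d)$, the series
\[
\sum_j2^{j(n+1)}\,2^{-j(\tau+1)\vartheta}
\]
converges. Hence $B$ has Hausdorff dimension at most $\mathcal D(d)$.

Let $a\in I\setminus(B\cup\mathcal N)$. By Theorem \ref{strong}, $\A$ has no spectrum on $i\R$. By Lemma \ref{L4}, the resolvent is $O(\omega^{2/d})$ as $\omega\to+\infty$. The coefficients are real, so the same holds as $\omega\to-\infty$. Theorem \ref{BT} shows that $\E(d)\cap I\subset B\cup\mathcal N$.

Countably many intervals $I$ cover $(a_0,\infty)\setminus\{1\}$, which proves the dimension bound. Assertion (1) follows from $\mathcal D(d)<1$. Assertion (2) follows from $\mathcal D(d)\to0$ as $d\to0$.
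\end{proof}

\section{Optimality of the energy decay rate}\label{S3}
\noindent In this section $n\geq2$ and $\sigma=0$. Let $\varepsilon>0$ be small and let $s\in S=(1,2)^{n-1}$. The shell $\Omega_s$ is $(0,1)\times(\R/2\pi\mathbb Z)^{n-1}$, with coordinates $(x,\theta)$ and metric
\[
r^{2n-2}dx^2+r^2\sum_{i=1}^{n-1}\frac{d\theta_i^2}{(\varepsilon s_i)^2},\qquad r=e^{\varepsilon s_1x}.
\]
We take $\Gamma_0=\{x=0\}$ and $\Gamma_1=\{x=1\}$. For $n=2$, the radial variable $r/(\varepsilon s_1)$ identifies $\Omega_s$ with a Euclidean annulus, damped on its outer circle.

Condition \eqref{GC} holds on $\Omega_s$. Indeed, the function $\Phi=\int_0^xr^n\,dx$ has Hessian equal to $\varepsilon s_1r^{2-n}$ times the metric, so it is uniformly convex along geodesics. A reflection on $\Gamma_0$ increases its derivative. Every ray therefore reaches $\Gamma_1$ within a fixed time. Since $\Gamma_1$ is strictly convex and $\Gamma_0$ is strictly concave, the condition of \cite{BLR} is satisfied.

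Poincar\'e's inequality in $x$ gives $\mu_1^2\ge\pi^2-O(\varepsilon)$ and $\lambda_*\ge\pi^2/4-O(\varepsilon)$. Hence $a_0\le4\alpha^2/\pi^4+O(\varepsilon)$.

\begin{thm}\label{opt}
Let $I\subset(4\alpha^2/\pi^4,\infty)\setminus\{1\}$ be a compact interval of positive length. If $\varepsilon$ is small enough, then for almost every $s\in S$ the system on $\Omega_s$ has the following properties.
\begin{enumerate}
\item For almost every $a\in I$, it decays at rate $t^{-d}$ for every $d<1/(n+\kappa)$, and for no $d>1/(n+\kappa)$.
\item For $0<d<1/(n+\kappa)$, the set $\E(d)\cap I$ has Hausdorff dimension exactly $\mathcal D(d)$.
\item For $a$ in a residual subset of $I$, it decays at no polynomial rate.
\end{enumerate}
\end{thm}

We find speeds at which both branches resonate with the same angular dependence. We then show that these speeds are well distributed, and that the resolvent is large near them.

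\subsection{Resonant speeds}\label{S31}
For $\xi=(\xi_0,\dots,\xi_{n-1})$, set
\[
\rho=\rho(\xi,s)=\sum_{i=1}^{n-1}s_i^2\xi_i^2,\qquad A_0(\xi,s)=\frac{\pi^2+\rho}{\pi^2\xi_0^2+\rho}.
\]
Choose a compact interval $K_0\subset(0,\infty)\setminus\{1\}$ whose interior contains $\{a^{-1/2}:a\in I\}$. Put $K=K_0\times[\eta,2\eta]^{n-1}$. We take $\eta>0$ so small that, whatever the other variables, $A_0$ covers a fixed neighbourhood of $I$ as $\xi_0$ runs over $K_0$. Note that $A_0\neq1$ on $K\times\bar S$.

Let $\mathcal M$ be the set of primitive integer vectors $\mm=(m_1,m_2,l)\in\mathbb N^2\times\mathbb Z^{n-1}$ with $m_1$ large and
\[
\xi(\mm):=\Big(\frac{m_2}{m_1},\frac{\varepsilon l}{m_1}\Big)\in K .
\]
For $\mm\in\mathcal M$, $\rho=\rho(\xi(\mm),s)$ and $k=m_1\tilde k$, we have
\begin{equation}\label{sep}
(\Delta+k^2)\big(W(x)e^{il\cdot\theta}\big)=r^{2-2n}\big(W''+m_1^2PW\big)e^{il\cdot\theta},\qquad P=\tilde k^2r^{2n-2}-\rho\,r^{2n-4}.
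\end{equation}

We solve this equation approximately by the WKB method, for parameters in a compact set on which $P>0$. Let $h=m_1^{-2}$ and
\[
\chi_0=\sqrt P,\qquad\chi_{j+1}=\big(P+h\,\chi_j^{1/2}(\chi_j^{-1/2})''\big)^{1/2}.
\]
Each $\chi_j$ is smooth in $(x,\tilde k,\rho,\varepsilon s_1,h)$ for $h$ near $0$. By induction, $\chi_{j+1}^2-\chi_j^2=O(h^{j+1})$ together with all its $x$-derivatives. Fix an integer $J\geq1$. The function
\begin{equation}\label{wkb}
W(x)=\chi_J(x)^{-1/2}\sin\Big(m_1\int_0^x\chi_J\Big)
\end{equation}
vanishes at $x=0$ and satisfies
\begin{equation}\label{res}
W''+m_1^2PW=m_1^2(\chi_{J+1}^2-\chi_J^2)W=O(m_1^{-2J})\,W .
\end{equation}

Let $\Theta_i$ be the value of $\int_0^1\chi_J\,dx$ for $\tilde k=k_i(\omega,a)/m_1$. By \eqref{kk}, it is a smooth function of $(\tilde\omega,a,\xi,s,\varepsilon,h)$, where $\tilde\omega=\omega/m_1$. Both branches vanish at $x=1$ when
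\begin{equation}\label{quant}
\Theta_1=\pi,\qquad\Theta_2=\pi\xi_0 .
\end{equation}

\begin{lem}\label{L5}
If $\varepsilon$ is small enough, the following holds for every $J$. For $\mm\in\mathcal M$ and $s\in\bar S$, system \eqref{quant} with $\xi=\xi(\mm)$ has a solution $(\omega,a)=(\omega_\mm(s),a_\mm(s))$ such that $\omega_\mm\asymp m_1$ and
\begin{equation}\label{am}
a_\mm=A(\xi(\mm),\cdot)+O(m_1^{-2})\qquad\text{in }C^2(\bar S).
\end{equation}
Here $A$ is smooth on $K\times\bar S$ and covers a fixed neighbourhood of $I$ as $\xi_0$ runs over $K_0$. Moreover $|\partial_{\xi_0}A|\asymp1$ and
\begin{equation}\label{nondeg}
|A(\xi,s)-A(\xi',s)|+|\nabla_sA(\xi,s)-\nabla_sA(\xi',s)|\ge c|\xi-\xi'| .
\end{equation}
\end{lem}
\begin{proof}
For $\varepsilon=h=0$, system \eqref{quant} reads
\[
\sqrt{\tilde\omega^2-\rho}=\pi,\qquad\sqrt{\tilde\omega^2/a-\rho}=\pi\xi_0 .
\]
Its solution is $\tilde\omega=\sqrt{\pi^2+\rho}$, $a=A_0(\xi,s)$. Its Jacobian matrix in $(\tilde\omega,a)$ is triangular and invertible. For $h=0$ and $\varepsilon$ small, the implicit function theorem gives a solution $a=A(\xi,s)$. This function does not depend on $J$, and $A=A_0+O(\varepsilon)$ in $C^2$. A second application, in the variable $h$, gives \eqref{am}.

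It remains to prove \eqref{nondeg}. A direct computation gives
\[
s_i\,\partial_{s_i}A_0=2A_0(1-A_0)\,\frac{s_i^2\xi_i^2}{\pi^2+\rho}.
\]
Since $A_0\notin\{0,1\}$, the values of $A_0$ and $\nabla_sA_0$ determine the numbers $s_i^2\xi_i^2/(\pi^2+\rho)$. These determine $\rho$, then $\xi_1,\dots,\xi_{n-1}$, and finally $\xi_0$, all in a smooth way. So \eqref{nondeg} holds for $A_0$. As $K$ is convex, it persists for $\varepsilon$ small. The other properties of $A$ are inherited from $A_0$.
\end{proof}

From now on $\varepsilon$ is fixed, and the constants may depend on $\varepsilon$ and $J$.

\subsection{Distribution of the resonant speeds}\label{S32}
The next proposition is an analogue of the divergence half of Khintchine's theorem. We prove it by the classical second moment method (see \cite{Har}).

\begin{prop}\label{khin}
For almost every $(a,s)\in I\times S$, there are infinitely many $\mm\in\mathcal M$ such that $|a-a_\mm(s)|\le m_1^{-n-1}$.
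\end{prop}
\begin{proof}
Consider a box $B=I'\times S'\subset I\times S$. Here $S'$ is a cube with centre $s'$ and small side $\ell$, and $I'$ is an interval with centre $a'$ and length $C_3\ell$, where $C_3$ is a large fixed constant. Below, $R$ is large depending on $B$, but the constants do not depend on $B$.

\noindent\textbf{Step 1. First moment.} Let $\mathcal M_R$ be the set of $\mm\in\mathcal M$ such that $R\le m_1\le2R$ and $|A(\xi(\mm),s')-a'|\le\ell$. By Lemma \ref{L5}, the last condition defines a Jordan measurable subset of $K$ with volume $\asymp\ell$. Primitive vectors have a positive constant density in dilates of Jordan measurable sets, so $\#\mathcal M_R\asymp\ell R^{n+1}$. Put $w=(2R)^{-n-1}$ and
\[
E_\mm=\{(a,s):s\in S',\ |a-a_\mm(s)|\le w\}\qquad(\mm\in\mathcal M_R).
\]
These sets lie in $B$ if $C_3$ is large, and
\begin{equation}\label{first}
|E_\mm|=2w\ell^{n-1},\qquad\sum_{\mm\in\mathcal M_R}|E_\mm|\asymp\ell^n\asymp|B| .
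\end{equation}

\noindent\textbf{Step 2. One intersection.} Fix $\mm\in\mathcal M_R$. Distinct elements of $\mathcal M_R$ are not proportional, so their images under $\xi$ are at least $cR^{-2}$ apart. Consequently
\begin{equation}\label{pack}
\#\{\mm'\in\mathcal M_R:|\xi(\mm')-\xi(\mm)|\le\vartheta\}\le C(1+\vartheta R^2)^n .
\end{equation}
Let $C_4$ be a large constant. By \eqref{pack}, only $O(1)$ vectors $\mm'$ satisfy $|\xi(\mm')-\xi(\mm)|<C_4R^{-2}$.

Consider any other $\mm'$ for which $E_{\mm'}$ meets $E_\mm$. Set $\vartheta=|\xi(\mm')-\xi(\mm)|$ and $f=a_\mm-a_{\mm'}$. By \eqref{am} and \eqref{nondeg},
\[
|f|+|\nabla f|\ge c\vartheta,\qquad\|f\|_{C^2(\bar S)}\le C\vartheta .
\]
At some point of $S'$ we have $|f|\le2w$, and $w=o(R^{-2})$ because $n\geq2$. At this point $|\nabla f|\ge c\vartheta/2$. As $\ell$ is small, one partial derivative of $f$ has modulus at least $c'\vartheta$ on all of $S'$. Therefore
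\begin{equation}\label{pair}
|E_\mm\cap E_{\mm'}|\le Cw^2\ell^{n-2}\vartheta^{-1}.
\end{equation}
Moreover $|f(s')|\le2w+C\vartheta\ell$, so
\begin{equation}\label{slab}
|A(\xi(\mm),s')-A(\xi(\mm'),s')|\le C(\vartheta\ell+R^{-2}).
\end{equation}

\noindent\textbf{Step 3. Second moment.} For dyadic $\vartheta$, let $N(\vartheta)$ be the number of these $\mm'$ whose distance $|\xi(\mm')-\xi(\mm)|$ lies in $(\vartheta/2,\vartheta]$. We choose $m_1'$, then $l'$, then $m_2'$. For the last choice we use \eqref{slab} and $|\partial_{\xi_0}A|\asymp1$. This gives
\[
N(\vartheta)\le CR\,(1+\vartheta R)^{n-1}(1+\vartheta\ell R).
\]
Since $\vartheta\le C$, we deduce that
\[
\sum_{\vartheta\ge1/R}\frac{N(\vartheta)}\vartheta\le C\big(R^n\log R+\ell R^{n+1}\big).
\]
For $\vartheta<1/R$, the same bound and \eqref{pack} give
\[
N(\vartheta)\le C\min\big(R,(\vartheta R^2)^n\big)\le CR^{1-1/n}\,\vartheta R^2 .
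\]
These values of $\vartheta$ contribute at most $CR^{3-1/n}\log R=o(R^{n+1})$. Thus $\sum_\vartheta N(\vartheta)/\vartheta\le C\ell R^{n+1}$ for $R$ large. With \eqref{pair}, we obtain
\[
\sum_{\mm'\in\mathcal M_R}|E_\mm\cap E_{\mm'}|\le Cw\ell^{n-1}+Cw^2\ell^{n-1}R^{n+1}\le C|E_\mm| .
\]

\noindent\textbf{Step 4. Conclusion.} By the Cauchy--Schwarz inequality and \eqref{first},
\[
\Big|\bigcup_{\mm\in\mathcal M_R}E_\mm\Big|\ge\frac{\big(\sum_\mm|E_\mm|\big)^2}{\sum_{\mm,\mm'}|E_\mm\cap E_{\mm'}|}\ge c|B| .
\]
The upper limit of these unions along $R=2^j$ therefore has measure at least $c|B|$. So the set described in the proposition occupies a fixed proportion of every small box $B$. By Lebesgue's density theorem, it has full measure.
\end{proof}

\subsection{Lower bound for the resolvent}\label{S33}
We give $\|(i\omega-\A)^{-1}\|$ the value $+\infty$ when $i\omega$ is an eigenvalue.

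\begin{prop}\label{lower}
Let $s\in S$, $\tau\ge n$ and $J\ge\tau+\kappa$. Suppose that $a\in I$ satisfies $|a-a_\mm(s)|\le m_1^{-\tau-1}$, with $m_1$ large. Then there is a real $\omega\asymp m_1$ such that
\[
\|(i\omega-\A)^{-1}\|\ge c\,\omega^{2(\tau+\kappa)},
\]
where $c>0$ does not depend on $\mm$.
\end{prop}
\begin{proof}
\textbf{Step 1. Choice of the frequency.} Set $\delta=m_1^{-\tau}$. At the given speed $a$, define
\[
t_1(\omega)=m_1(\Theta_1-\pi),\qquad t_2(\omega)=m_1(\Theta_2-\pi\xi_0).
\]
By \eqref{quant}, $|t_i(\omega_\mm)|\le C\delta$. Also $\partial_\omega t_i\asymp1$ near $\omega_\mm$. We consider $\omega$ with $|\omega-\omega_\mm|\le C_5\delta$, where $C_5$ is a large constant.

Let $W_i$ be the function \eqref{wkb} for $k=k_i(\omega,a)$, multiplied by a constant so that $W_i'(1)=1$. Its phase at $x=1$ is $\pi m_i+t_i$. Hence $\|W_i\|_{L^2(0,1)}\asymp m_1^{-1}$. The real number $T_i=W_i(1)$ is continuous in $\omega$, has the sign of $t_i$, and satisfies $|T_i|\asymp|t_i|/m_1$.

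At the two endpoints of our interval, $t_2$ has opposite signs and $|t_2|\asymp\delta$, while $|t_1|\le C\delta$. By \eqref{pq}, $pq$ is real and tends to zero. The intermediate value theorem therefore gives an $\omega$ with
\begin{equation}\label{TT}
T_2=pq\,T_1,\qquad|T_1|+|T_2|\le C\delta/m_1 .
\end{equation}

\noindent\textbf{Step 2. A quasimode.} Put $U^0=(u^0,y^0)=(W_2e_2-pW_1e_1)e^{il\cdot\theta}$, that is,
\[
u^0=p\,(W_2-W_1)e^{il\cdot\theta},\qquad y^0=(W_2-pq\,W_1)e^{il\cdot\theta}.
\]
Then $U^0=0$ on $\Gamma_0$, and $y^0=\dn u^0=0$ on $\Gamma_1$. Let $Z^0=(U^0,i\omega U^0)\in\HH$ and $f=\mathcal P_\omega U^0$. From \eqref{pq}, \eqref{diag}, \eqref{sep}, \eqref{res} and \eqref{TT}, we obtain
\begin{equation}\label{qm}
\|Z^0\|_\HH\ge\omega\|y^0\|\ge c,\qquad\|f\|\le C\omega^{-2(\tau+\kappa)},\qquad\omega\|u^0\|_{\Gamma_1}\le C\omega^{-(\tau+\kappa)}.
\end{equation}

\noindent\textbf{Step 3. Duality.} We may assume that $i\omega$ is not an eigenvalue. Let $Z=(U,V)$ solve $(i\omega-\A)Z=Z^0$. The boundary values of $U^0$ give $\mathfrak a(V,U^0)=\langle V,LU^0\rangle$. Combining this with \eqref{green} and $G^*=-G$, we find
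\[
\|Z^0\|_\HH^2=\langle(i\omega-\A)Z,Z^0\rangle_\HH=-\langle V,f\rangle+\langle V_1,i\omega u^0\rangle_{\Gamma_1}.
\]
By \eqref{diss}, $\|V_1\|_{\Gamma_1}^2\le\|Z^0\|_\HH\|Z\|_\HH$. Set $Y=\omega^{-2(\tau+\kappa)}\|Z\|_\HH/\|Z^0\|_\HH$. Then \eqref{qm} gives $1\le C(Y+Y^{1/2})$, so $Y\ge c$.
\end{proof}

We need one more tool, the mass transference principle of Beresnevich and Velani \cite{BV}, in the following form. Let $x_j\in\R$, $r_j\to0$ and $0<\vartheta<1$. If almost every point of an interval satisfies $|a-x_j|\le r_j^\vartheta$ for infinitely many $j$, then the points of that interval satisfying $|a-x_j|\le r_j$ for infinitely many $j$ form a set of Hausdorff dimension at least $\vartheta$.

\begin{proof}[Proof of Theorem \ref{opt}]
By Fubini's theorem, almost every $s\in S$ has the following property: for every $J$, the conclusion of Proposition \ref{khin} holds for almost every $a\in I$. Fix such an $s$.

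For $\tau\ge n$, take $J=\lceil\tau+\kappa\rceil$. Let $\mathcal W(\tau)$ be the set of $a\in I$ such that $|a-a_\mm(s)|\le m_1^{-\tau-1}$ for infinitely many $\mm\in\mathcal M$. By Proposition \ref{lower} and Theorem \ref{BT},
\begin{equation}\label{incl}
\mathcal W(\tau)\subset\E(d)\qquad\text{whenever}\quad d>\frac1{\tau+\kappa}.
\end{equation}

\noindent\textbf{Step 1.} The set $\mathcal W(n)$ has full measure in $I$. Assertion (1) follows from \eqref{incl} and Theorem \ref{poly}.

\noindent\textbf{Step 2.} For $\tau>n$, apply the mass transference principle with radii $m_1^{-\tau-1}$ and $\vartheta=(n+1)/(\tau+1)$. It shows that $\mathcal W(\tau)$ has dimension at least $(n+1)/(\tau+1)$. Let $\tau$ decrease to $1/d-\kappa$. By \eqref{incl}, the dimension of $\E(d)\cap I$ is at least $\mathcal D(d)$. Theorem \ref{poly} gives the reverse inequality, which proves (2).

\noindent\textbf{Step 3.} By Proposition \ref{khin}, every point of $I$ is a limit of speeds $a_\mm(s)$ with $m_1\to\infty$. Hence each $\mathcal W(\tau)$ contains a dense $G_\delta$ subset of $I$. The intersection of these sets over the integers $\tau\ge n$ is residual, and \eqref{incl} gives (3).
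\end{proof}

\begin{rk}
Assertion (3) shows that the exceptional speeds in Theorem \ref{poly} cannot be removed. Even on a plane annulus, polynomial stability can fail on a residual subset of $I$, although that subset has Hausdorff dimension zero.
\end{rk}

\end{document}
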